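\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.7cm,vmargin=3.2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[bf,compact,small]{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title{Partitions of zero and the Gabor frame property of splines at irrational densities}
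\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the frame property of Gabor systems at irrational density for a class of compactly supported splines. The class contains the B-splines of all orders $n\ge2$ when the time step is at most one. The criterion is stated through the eigenvalues of two commuting matrices that can be computed in finitely many steps, and it has no exceptional lattices. A compactly supported dual window exists if and only if no quasi-periodic spline weight makes the shifts of the window sum to zero. As a consequence, the frame property is decidable for algebraic parameters. For B-splines of even order and $b\ge3/2$, we verify Gr\"ochenig's frame set conjecture at irrational densities outside an explicit family of curves, of which only finitely many are needed below any hyperbola $ab=\theta<1$.
\end{abstract}

\section{Introduction}
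\label{sec:intro}

For $g\in L^2(\R)$ and $a,b>0$, consider the Gabor system
\[
\cG(g,a,b)=\bigl\{e^{2\pi i bk\,\cdot}\,g(\cdot-aj) : j,k\in\Z\bigr\}.
\]
It is a \emph{frame} if $\sum_{h\in\cG(g,a,b)}\abs{\langle f,h\rangle}^2$ is bounded above and below by positive multiples of $\norm{f}^2$ on $L^2(\R)$. The pairs $(a,b)$ for which this happens form the \emph{frame set} $\cF(g)$.

When $ab$ is rational, the theorem of Zibulski and Zeevi \cite{ZZ} turns the frame property into a rank condition on a finite matrix. When $ab$ is irrational, one has the criterion of Ron and Shen \cite{RS}, but it concerns a family of infinite quasi-periodic matrices, and no finite replacement is known in general. Irrational densities have been settled for particular windows by methods adapted to each of them. Examples are the box \cite{DS}, the Haar function \cite{DZ}, the totally positive functions \cite{TP} and the first Hermite function \cite{FP}. Belov and Kulikov \cite{BK} found sufficient conditions that hold for generic compactly supported windows.

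The lack of a finite criterion is felt for the cardinal B-splines
\[
N_n(t)=\frac1{(n-1)!}\sum_{i=0}^n(-1)^i\binom ni (t-i)_+^{n-1},\qquad n\ge2 .
\]
Christensen \cite{Six} asked for a description of $\cF(N_n)$. Gr\"ochenig \cite{Mystery} conjectured that it consists of all $(a,b)$ with $ab<1$, $a<n$ and $b\notin\{2,3,\dots\}$. Counterexamples were derived from partitions of unity by Lemvig and Nielsen \cite{LN} and by Gr\"ochenig \cite{GrPU}, and the hyperbolas $ab=1/q$ are analyzed in \cite{HL,SF}. In all of these counterexamples $ab$ is rational.

In this paper we give a finite criterion at all irrational densities for the following windows. By a \emph{spline} we mean a continuous, piecewise polynomial function $\R\to\C$ with finitely many knots in each bounded interval.

\begin{definition}
\label{def:adm}
A spline $g$ of degree $\nu\ge1$ that vanishes outside $[0,L]$ is \emph{$a$-admissible} if
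\begin{enumerate}[label=(\alph*)]
\item on $[0,a]$ it equals a polynomial $p_0$ of degree exactly $\nu$ with no zeros in $\re t>0$, and
\item on $[L-a,L]$ it equals a polynomial $p_1$ of degree exactly $\nu$ with no zeros in $\re t<L$.
\end{enumerate}
\end{definition}

A compactly supported spline with simple knots has end pieces proportional to $t^\nu$ and $(L-t)^\nu$. It is therefore $a$-admissible as soon as its first and last knot intervals have length at least $a$. In particular, $N_n$ is $a$-admissible for $a\le1$. This covers all points with $ab<1$ and $b\ge1$.

\begin{definition}
\label{def:poz}
A \emph{partition of zero} for $(g,a,b)$ consists of a spline $\varphi\not\equiv0$ and numbers $X,Y\in\C\setminus\{0\}$ such that
\begin{equation}
\label{eq:poz}
\varphi(s+a)=X\varphi(s)\quad\text{and}\quad
\sum_{k\in\Z}Y^k\varphi(s-k/b)\,g(s-k/b)=0\qquad\text{for all }s\in\R .
\end{equation}
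\end{definition}

The basic example is $g=N_n$ with $b\in\{2,3,\dots\}$. Each residue class of $k$ modulo $b$ gives a partition of unity, so \eqref{eq:poz} holds with $\varphi=1$ and $Y=e^{2\pi i/b}$. Our main result shows that at irrational density the frame property can fail only in the presence of such an identity.

\begin{theorem}
\label{thm:main}
Let $ab<1$ be irrational and let $g$ be $a$-admissible. There is a finite procedure that produces an integer $0\le r\le\lceil Lb\rceil$ and commuting invertible $r\times r$ matrices $\bX,\bY$ with the properties below. The procedure uses only arithmetic operations and comparisons, starting from $a$, $b$ and the knots and coefficients of $g$.
\begin{enumerate}[label=(\roman*)]
\item $\cG(g,a,b)$ is a frame if and only if $\abs{X}\ne\abs{Y}^{ab}$ for every joint eigenvalue $(X,Y)$ of $(\bX,\bY)$.
\item $\cG(g,a,b)$ is a frame with a bounded, compactly supported dual window if and only if $r=0$.
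\item A partition of zero for $(g,a,b)$ exists if and only if $r>0$.
\end{enumerate}
\end{theorem}

There is no Diophantine condition on $ab$, and the knots may satisfy arbitrary rational relations with $a$ and $1/b$. Parts (ii) and (iii) form an irrational counterpart of B\"olcskei's criterion \cite{Bol} for compactly supported duals at rational density. Part (i) has the following consequence for Christensen's problem.

\begin{corollary}
\label{cor:decide}
There is an algorithm that decides whether $(a,b)\in\cF(N_n)$, given $n\ge2$ and algebraic numbers $0<a\le1$ and $b>0$.
\end{corollary}

The weight in \eqref{eq:poz} has only finitely many knots per period. This puts strong restrictions on the lattice.

\begin{theorem}
\label{thm:B}
Let $n\ge2$, $a<1$ and $b\notin\{2,3,\dots\}$, and let $ab<1$ be irrational. Then $\cG(N_n,a,b)$ is a frame with a bounded, compactly supported dual window, unless there are integers $N,m,l$ with
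\begin{equation}
\label{eq:res}
N=ma+\frac lb,\qquad 1\le N\le n,\qquad ml<0,\qquad a\ge\frac1{\abs m+1}.
\end{equation}
If $n$ is even and $a\le2/3$, the same conclusion holds unless there are such integers that also satisfy
\begin{equation}
\label{eq:short}
\abs{m}\,(1-ab)<1 .
\end{equation}
\end{theorem}

Theorem~\ref{thm:B} does not prove the whole of Gr\"ochenig's conjecture at irrational densities. On the remaining curves, Theorem~\ref{thm:main} decides each individual point, but we have not shown that the answer is always positive.

The proof of Theorem~\ref{thm:main} starts from the kernel of the Ron--Shen matrix. As in \cite{BK}, information about one finite block is spread to all fibers by the irrational rotation. The new step is to replace each entry of the matrix by its Taylor polynomial in a complex variable $z$. The shift then acts on the kernel with a determinant whose zeros lie in the right half-plane and whose poles lie in the left half-plane. They all contribute with the same sign to an integral which vanishes because $g$ is continuous. So there are no zeros or poles, and the kernel is spanned by polynomial sequences of bounded degree.

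In Section~\ref{sec:prop} we study partitions of zero for B-splines and deduce Theorem~\ref{thm:B} from Theorem~\ref{thm:main}. Theorem~\ref{thm:main} and Corollary~\ref{cor:decide} are proved in Section~\ref{sec:proof}. Standard facts from Gabor analysis can be found in \cite{GrBook}.

\section{Properties of partitions of zero}
\label{sec:prop}

From now on $ab<1$ is irrational unless stated otherwise. We write
\[
\beta=1/b>a,\qquad \Gamma=a\Z+\beta\Z .
\]
The group $\Gamma$ is dense in $\R$, and each of its elements is $ma+l\beta$ for exactly one pair of integers.

For a spline $f$ and $t\in\R$, let $f_t^+$ and $f_t^-$ be the polynomials in $z$ that agree with $f(t+z)$ for small $z\ge0$ and for small $z\le0$, respectively. We use the bi-infinite matrices
\begin{equation}
\label{eq:P}
P(s)=\bigl(g(s+aj-\beta k)\bigr)_{j,k\in\Z},\qquad
P^\pm(s)=\bigl(g^\pm_{s+aj-\beta k}\bigr)_{j,k\in\Z}.
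\end{equation}
Each row has finitely many nonzero entries, so these matrices act on arbitrary sequences. Since $g$ is continuous, both $P^+(s)$ and $P^-(s)$ reduce to $P(s)$ at $z=0$.

If \eqref{eq:poz} holds, then applying it at the points $s+aj$ gives
\begin{equation}
\label{eq:null}
P(s)\,\bigl(Y^k\varphi(s-\beta k)\bigr)_{k\in\Z}=0\qquad\text{for all }s\in\R .
\end{equation}

For even orders we need to know that the pieces of $N_n$ stay positive when they are continued a short way to the left.

\begin{lemma}
\label{lem:pos}
Let $n$ be even, $a\le2/3$ and $g=N_n$. Then $g_t^+(-a)>0$ for $a<t<n$.
\end{lemma}

\begin{proof}
Put $\nu=n-1$, $i=\lfloor t\rfloor$ and $x=t-a\in(0,n)$. If $x\ge i$, then $g_t^+(-a)=N_n(x)>0$. Otherwise $x=i-u$ with $0<u\le2/3$, and since $\nu$ is odd,
\[
\nu!\,g_t^+(-a)=\nu!\,N_n(x)+(-1)^{i+1}\binom ni u^\nu .
\]
This is positive for odd $i$. For even $i$ we have $2\le i\le n-2$, so $4/3\le x\le n-2$. Because $N_n$ is symmetric and unimodal,
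\[
\nu!\,N_n(x)\ge\nu!\,N_n(4/3)=(4^\nu-n)/3^\nu .
\]
The binomial coefficients of even index sum to $2^\nu$, so $\binom ni\le2^\nu-2$. Hence $\binom ni u^\nu\le(4^\nu-2^n)/3^\nu<(4^\nu-n)/3^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $g=N_n$. By Theorem~\ref{thm:main}(ii) and (iii), it suffices to show that a partition of zero $(\varphi,X,Y)$ forces \eqref{eq:res}, and also \eqref{eq:short} under the additional hypotheses.

Suppose first that $\varphi$ is a single polynomial. Being quasi-periodic, it is constant. Write $Y=e^{2\pi i\beta\xi}$ with $\xi\in\C$. Then the $\beta$-periodization of $e^{-2\pi i\xi t}N_n(t)$ vanishes, so $\widehat N_n(\xi+bk)=0$ for all $k\in\Z$. The complex zeros of $\widehat N_n$ are the nonzero integers. Thus $b\in\{2,3,\dots\}$, which is excluded.

Hence there is a point $s$ with $\varphi_s^+\ne\varphi_s^-$. Put $c_k^\pm=Y^k\varphi^\pm_{s-\beta k}$ and $J=c^+-c^-$. Then $J_0\neq0$. The sequence $J$ has finite support, because $\varphi$ has finitely many knots modulo $a$ and the points $s-\beta k$ are distinct modulo $a$. From \eqref{eq:null} we get $P^\pm(s)c^\pm=0$, and therefore
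\[
P^+(s)J=\bigl(P^-(s)-P^+(s)\bigr)c^- .
\]
Call row $j$ \emph{special} if $s+aj\in i+\beta\Z$ for some $i\in\{0,\dots,n\}$. The matrices $P^\pm(s)$ differ only in special rows, so
\begin{equation}
\label{eq:nonspecial}
\bigl(P^+(s)J\bigr)_j=0\qquad\text{if row $j$ is not special.}
\end{equation}

Let $k_1\le k_2$ be the extreme points of the support of $J$. Choose $j_1,j_2$ with
\[
\delta:=s+aj_1-\beta k_1\in(0,a],\qquad t:=s+aj_2-\beta k_2\in[n-a,n).
\]
Since $a<\beta$, the entries of $P^+(s)J$ in these two rows are $g_\delta^+J_{k_1}\ne0$ and $g_t^+J_{k_2}\ne0$. Both rows are thus special, say with integers $i_1$ and $i_2$. We have $i_1\ne0$ because $0<\delta<\beta$, and $i_2\ne n$ because $0<n-t<\beta$. Moreover,
\begin{equation}
\label{eq:span}
a(j_2-j_1)\ge t-\delta\ge n-2a>n-2\ge0 .
\end{equation}

The integer $i_2-i_1$ lies in $a(j_2-j_1)+\beta\Z$, so it is a nonzero element of $\Gamma$. Hence $\Gamma\cap\Z=N\Z$ for some $N=ma+l\beta$ with $1\le N\le n$. Comparing coefficients of $a$, we find that the indices of any two special rows differ by a multiple of $m$. More precisely,
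\[
i_2-i_1=\mu N,\qquad j_2-j_1=\mu m
\]
for an integer $\mu$ with $1\le\abs\mu\le n$. In particular $m\ne0$.

If $m<0$, then $l>0$. If $m>0$, then $\mu>0$ and $1\le i_1<i_2\le n-1$. In that case \eqref{eq:span} gives $\mu N\le n-2<\mu ma$, so $l<0$. In both cases \eqref{eq:span} yields $n\abs m a\ge n-2a\ge n-na$. This proves \eqref{eq:res}.

Now let $n$ be even and $a\le2/3$, and suppose that \eqref{eq:short} fails. With $\eta=\beta-a$, this means $\abs m\eta\ge\beta$. Put $\delta_q=\delta-q\eta$, and let $q_*\ge1$ be the least index with $\delta_{q_*}\le0$. Since $\delta_{\abs m-1}\le\beta-\abs m\eta\le0$, we have $q_*<\abs m$. So none of the rows $j_1+1,\dots,j_1+q_*$ is special. In particular $\delta_{q_*}\neq0$, hence $\delta_{q_*}<0$. For the rational functions $x_p=J_{k_1+p}/J_{k_1}$, equation \eqref{eq:nonspecial} reads
\begin{equation}
\label{eq:rec}
-g^+_{\delta_q}\,x_q=\sum_{p=0}^{q-1}g^+_{\delta_q+(q-p)\beta}\,x_p,\qquad 1\le q\le q_* .
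\end{equation}

We evaluate at $z=-a$. Every subscript of $g^+$ on the right is at least $\delta_q+\beta=\delta_{q-1}+a$, which lies in $(a,2a]$. By Lemma~\ref{lem:pos}, all coefficients on the right are nonnegative, and the one with $p=q-1$ is positive. For $q<q_*$, the coefficient on the left is $(a-\delta_q)^{n-1}/(n-1)!>0$. Starting from $x_0=1$, induction shows that $x_q(-a)$ is finite and positive for $q<q_*$. For $q=q_*$, the left side of \eqref{eq:rec} vanishes identically, while the right side is positive at $z=-a$. This contradiction proves \eqref{eq:short}.
\end{proof}

\begin{corollary}
\label{cor:B}
Let $n\ge2$ and $b\notin\{2,3,\dots\}$, and let $ab<1$ be irrational.
\begin{enumerate}[label=(\roman*)]
\item If $a<1$ and one of $a$, $b$ is rational, then $(a,b)\in\cF(N_n)$.
\item Let $n$ be even and $\theta<1$. Outside finitely many curves $N=ma+l/b$, all such points with $a\le2/3$ and $ab\le\theta$ belong to $\cF(N_n)$.
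\end{enumerate}
\end{corollary}

\begin{proof}
In \eqref{eq:res} both $m$ and $l$ are nonzero. So if one of $a$, $b$ were rational, the other would be too, and this gives (i). In (ii) we have $\abs m<1/(1-\theta)$ and $b<1/a\le\abs m+1$. Hence $l=b(N-ma)$ is bounded as well.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $g$ be $a$-admissible. With the matrices from \eqref{eq:P}, define
\[
K(s)=\{c\in\C^\Z: P(s)c=0\},\qquad V^\pm(s)=\{c\in\C(z)^\Z: P^\pm(s)c=0\}.
\]
No growth condition is imposed. Writing $(\sigma c)_k=c_{k+1}$, we have
\begin{equation}
\label{eq:cov}
K(s+a)=K(s),\qquad \sigma K(s)=K(s-\beta),
\end{equation}
and the same holds for $V^\pm$.

Put $W=\lceil L/\beta\rceil$, and call $c[k]=(c_k,\dots,c_{k+W-1})$ the \emph{$k$-block} of $c$. The \emph{forward row} of column $k$ is the row $j$ with $s+aj-\beta k\in(0,a]$. It is supported in the columns $k-W+1,\dots,k$. The \emph{backward row} of column $k$ is the row with $s+aj-\beta k\in[L-a,L)$. It is supported in the columns $k,\dots,k+W-1$. In both rows, the entry in column $k$ is nonzero at $z=0$. Consequently, an element of $K(s)$ or $V^\pm(s)$ is determined by any one of its blocks.

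The Ron--Shen criterion \cite{RS} states that $\cG(g,a,b)$ is a frame if and only if $\norm{P(s)c}_2\asymp\norm c_2$ on $\ell^2(\Z)$, uniformly for almost every $s$. For our windows the upper bound is automatic, and by continuity we may replace almost every $s$ by every $s$. The first lemma is a form of the known characterization of frames without inequalities \cite{GrWI}. We include a proof for band matrices.

\begin{lemma}
\label{lem:frame}
If no $K(s)$ contains a nonzero bounded sequence, then $\cG(g,a,b)$ is a frame. If some $K(s)$ contains a nonzero polynomially bounded sequence, then it is not a frame.
\end{lemma}

\begin{proof}
Under the first hypothesis there is an integer $R$ such that, for all $s$ and $c$,
\[
\abs{c_0}\le\tfrac12\max_{\abs k\le R}\abs{c_k}+R\max_{\abs{s+aj}\le R}\abs{(P(s)c)_j}.
\]
Otherwise we could take a counterexample for each $R$, with $s\in[0,a]$ and $\max_{\abs k\le R}\abs{c_k}=1$. A pointwise limit would be a bounded element of some $K(s)$ with $\abs{c_0}\ge1/2$. Apply the inequality to all shifts of $c$, iterate it $p$ times, and take $\ell^2$-norms. This gives
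\[
\norm c_2\le2^{-p}(2pR+1)^{1/2}\norm c_2+C_p\norm{P(s)c}_2 .
\]
For large $p$ we obtain the uniform lower bound.

If $0\ne c\in K(s)$ is polynomially bounded, put $c^\varepsilon_k=e^{-\varepsilon\abs k}c_k$. On the support of a row, the weight varies by a factor $1+O(\varepsilon)$. Hence $\norm{P(s)c^\varepsilon}_2\le C\varepsilon\norm{c^\varepsilon}_2$ for $0<\varepsilon<1$, and there is no lower bound.
\end{proof}

Next we describe how the kernels depend on $s$.

\begin{lemma}
\label{lem:local}
There is an integer $r\le W$ such that $\dim_{\C(z)}V^\pm(s)=\dim_\C K(s)=r$ for all $s$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item For each $s$ and each finite set $I\subset\Z$, and all sufficiently small $h>0$,
\begin{align*}
V^\pm(s+h)|_I&=\{c(z+h)|_I: c\in V^+(s)\},\\
V^\pm(s-h)|_I&=\{c(z-h)|_I: c\in V^-(s)\}.
\end{align*}
\item If one block of $c\in V^\pm(s)$ has no pole at $0$, then no entry has. For either sign, the values $c(0)$ of these sequences make up $K(s)$.
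\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $I$ contains $\{0,\dots,W-1\}$. The space $V^+(s)$ is the annihilator of the span of the rows of $P^+(s)$. Therefore each linear form in $(c_k)_{k\in I}$ that vanishes on $V^+(s)$ is a finite linear combination of rows. So finitely many rows suffice to cut out $V^+(s)|_I$. For small $h>0$, the corresponding rows of $P^\pm(s+h)$ arise from them by the substitution $z\mapsto z+h$. This gives the inclusion ``$\subset$'' in the first line of (i), and the second line is analogous.

Let $r$ be the least of all the dimensions $\dim V^\pm(s)$. By the inclusions just proved, the dimension equals $r$ for both signs on some open interval. By \eqref{eq:cov} it is invariant under the dense group $\Gamma$, so it equals $r$ everywhere. The inclusions in (i) are thus equalities.

The first claim of (ii) follows from the forward and backward rows. An $r$-dimensional subspace of $\C(z)^W$ has a basis without poles at $0$ whose values at $0$ are independent. So the values $c(0)$ form an $r$-dimensional subspace of $K(s)$. For the reverse inequality, take $W-r$ independent forms in $c[0]$ that vanish on $V^+(s)$, and write them as combinations of rows. Evaluating at $z=h$ shows that $\dim K(s+h)\le r$ for all sufficiently small $h>0$. By \eqref{eq:cov}, this bound holds everywhere.
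\end{proof}

By (i) and compactness, there is a discrete $a$-periodic set of \emph{break points}, containing $a\Z$, with the following property. For consecutive break points $s_1<s_2$ there is a subspace $U\subset\C(z)^W$ such that
\begin{equation}
\label{eq:U}
\{c[0]: c\in V^\pm(s)\}=\{p(z+s): p\in U\}\qquad\text{for }s_1<s<s_2 ,
\end{equation}
and \eqref{eq:U} also holds for $V^+(s_1)$ and $V^-(s_2)$.

The next lemma is the main step.

\begin{lemma}
\label{lem:key}
Let $c\in V^\pm(s)$. If one block of $c$ consists of polynomials of degree at most $d$, then all entries of $c$ are polynomials of degree at most $d$.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. It suffices to show that $c[0]$ has the stated property if and only if $c[1]$ has it. This assertion depends only on the restriction of $V^\pm(s)$ to $\{0,\dots,W\}$, and it is unchanged by a substitution $z\mapsto z+h$. By Lemma~\ref{lem:local}(i), we need only prove it for $V^+(s)$ and almost every $s$.

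Let $\Delta_s(z)$ be a Pl\"ucker vector of the space of $0$-blocks of $V^+(s)$, scaled so that its entries are polynomials without a common zero. It is unique up to a constant. For a basis $c^1,\dots,c^r$ of $V^+(s)$, put $\omega_k=c^1[k]\wedge\dots\wedge c^r[k]$. By \eqref{eq:cov},
\[
\omega_0=\lambda_0\Delta_s,\qquad\omega_1=\lambda_1\Delta_{s-\beta}
\]
with nonzero $\lambda_0,\lambda_1\in\C(z)$. The quotient $\rho_s=\lambda_1/\lambda_0$ does not depend on the basis.

\emph{Step 1: the zeros and poles of $\rho_s$.} Let $s\notin\Gamma$ and $z_0\in\C$. Let $\mathcal O$ be the ring of rational functions without a pole at $z_0$, and put
\[
M_k=\{c\in V^+(s): c[k]\in\mathcal O^W\},\qquad k=0,1 .
\]
These are free $\mathcal O$-modules of rank $r$. If $c^1,\dots,c^r$ is a basis of $M_k$, then $\lambda_k$ is a unit of $\mathcal O$.

To compute $c_W$ from the forward row of column $W$, we divide by $p_0(t+z)$ for some $t\in(0,a)$. This polynomial vanishes only in $\re z<0$. To compute $c_0$ from the backward row of column $0$, we divide by $p_1(t+z)$ for some $t\in[L-a,L)$. This polynomial vanishes only in $\re z>0$. Hence
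\[
M_0\subset M_1\ \text{ if }\re z_0\ge0,\qquad M_1\subset M_0\ \text{ if }\re z_0\le0 .
\]
Up to a unit of $\mathcal O$, the determinant of the inclusion is $\rho_s$ in the first case and $1/\rho_s$ in the second. Thus the zeros of $\rho_s$ lie in $\re z>0$ and its poles lie in $\re z<0$. Furthermore, $M_0=M_1$ whenever $z_0$ is neither a zero nor a pole. Counting with multiplicity, we obtain
\begin{equation}
\label{eq:sign}
\re\frac{\rho_s'(0)}{\rho_s(0)}=\sum_{z_0\text{ pole}}\re\frac1{z_0}-\sum_{z_0\text{ zero}}\re\frac1{z_0}\le0,
\end{equation}
with equality only if $\rho_s$ is constant.

\emph{Step 2: the left side of \eqref{eq:sign} has mean zero.} For a basis $v^1,\dots,v^r$ of $K(s)$, put
\[
A(s)=\frac{\norm{v^1[1]\wedge\dots\wedge v^r[1]}}{\norm{v^1[0]\wedge\dots\wedge v^r[0]}} .
\]
This is independent of the basis, positive and $a$-periodic. Choose the basis $c^i$ of $V^+(s)$ so that the values $c^i(0)$ form a basis of $K(s)$. By Lemma~\ref{lem:local}, for small $h\ge0$,
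\begin{equation}
\label{eq:A}
A(s+h)=\frac{\norm{\omega_1(h)}}{\norm{\omega_0(h)}}=\abs{\rho_s(h)}\,\frac{\norm{\Delta_{s-\beta}(h)}}{\norm{\Delta_s(h)}} .
\end{equation}
The first equality also holds for small $h\le0$ if we use a basis of $V^-(s)$. So $A$ is continuous and piecewise $C^1$.

Let $u(s)$ be the derivative of $h\mapsto\log\norm{\Delta_s(h)}$ at $h=0$, for real $h$. By \eqref{eq:U}, the function $u$ is bounded, piecewise continuous and $a$-periodic. Differentiating \eqref{eq:A} gives, for almost every $s$,
\[
(\log A)'(s)=\re\frac{\rho_s'(0)}{\rho_s(0)}+u(s-\beta)-u(s).
\]
Integrate over $[0,a]$. The left side gives $0$, and the two terms with $u$ cancel. By \eqref{eq:sign}, $\rho_s$ is constant for almost every $s$.

\emph{Step 3: conclusion.} For such $s\notin\Gamma$ we have $M_0=M_1$ at every $z_0\in\C$. So $c[0]$ is polynomial if and only if $c[1]$ is. The two divisors in Step 1 have degree $\nu$, and all entries of $P^+(s)$ have degree at most $\nu$. Hence neither the forward nor the backward step increases the degree of a block.
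\end{proof}

We can now construct $\bX$ and $\bY$. Let $E_d^\pm(s)$ be the set of $c\in V^\pm(s)$ whose entries are polynomials of degree at most $d$, and let
\[
K_d(s)=\{c(0): c\in E_d^\pm(s)\}.
\]
This space does not depend on the sign. Indeed, choose $k$ such that $s-\beta k$ is not a break point. Then $V^+(s)$ and $V^-(s)$ have the same $k$-blocks. By Lemma~\ref{lem:key}, so do $E_d^+(s)$ and $E_d^-(s)$, and a $k$-block determines an element of $K(s)$. We obtain a filtration
\[
0=K_{-1}(s)\subset K_0(s)\subset K_1(s)\subset\dots
\]
that exhausts $K(s)$, and each $K_d$ satisfies \eqref{eq:cov}.

Let $s_1,s_2$ and $U$ be as in \eqref{eq:U}, and let $U_d$ be the set of polynomial vectors in $U$ of degree at most $d$. For $s\in[s_1,s_2]$, the $0$-blocks of $K_d(s)$ are the vectors $p(s)$ with $p\in U_d$. If $p(s)=0$, then $p\in(z-s)U_{d-1}$. So evaluation at $s$ induces an isomorphism
\begin{equation}
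\label{eq:eval}
U_d/(U_{d-1}+zU_{d-1})\longrightarrow K_d(s)/K_{d-1}(s),\qquad s\in[s_1,s_2].
\end{equation}
Call a family $v(s)\in K_d(s)/K_{d-1}(s)$, $s\in\R$, \emph{flat} if on each closed interval $[s_1,s_2]$ it is the image under \eqref{eq:eval} of one fixed element. Every initial value extends, interval by interval, to exactly one flat family. The spaces $F_d$ of flat families therefore satisfy $\sum_d\dim F_d=r$.

\begin{lemma}
\label{lem:XY}
The formulas
\[
(\bX v)(s)=v(s+a),\qquad(\bY v)(s)=\sigma v(s+\beta)
\]
define commuting invertible operators on each $F_d$, and hence on $\bigoplus_dF_d\cong\C^r$.
\end{lemma}

\begin{proof}
The two maps are injective and commute, and $\bX$ clearly preserves flatness. For $\bY$ we use the following local description. A family $v$ is flat if and only if, for each $s$ and each sign, there is $c\in E_d^\pm(s)$ such that $v(s+h)$ has a representative with $0$-block $c[0](h)$ for all small $h$ with $\pm h\ge0$. By Lemma~\ref{lem:local} with $I=\{0,\dots,W\}$, an element of $K(s+h)$ has $0$-block $c[0](h)$ if and only if it has $1$-block $c[1](h)$. So flatness can equally be tested on $1$-blocks. This is the invariance under $\bY$.
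\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(iii) A partition of zero gives $r>0$ by \eqref{eq:null}. Conversely, let $r>0$ and let $d$ be least with $F_d\ne0$. Then $K_{d-1}=0$. So the elements of $F_d$ are families $v(s)\in K(s)$ whose $0$-block is a spline in $s$. Take a joint eigenvector $v\in F_d$ with eigenvalues $X,Y$, and put $\varphi(s)=v(s)_0$. Then $\varphi(s+a)=X\varphi(s)$ and $v(s)_k=Y^k\varphi(s-\beta k)$. In particular $\varphi\not\equiv0$. Row $0$ of $P(s)v(s)=0$ is the second identity in \eqref{eq:poz}.

(ii) By the duality conditions \cite{RS}, a bounded, compactly supported function $\gamma$ is a dual window if and only if
\begin{equation}
\label{eq:dual}
\sum_{j\in\Z}\overline{\gamma(s+aj)}\,g(s+aj-\beta k)=b\,\delta_{k,0}\qquad\text{for all $k\in\Z$ and almost every $s$.}
\end{equation}
In that case $\cG(g,a,b)$ is a frame. Pairing \eqref{eq:dual} with $c\in K(s)$ involves only finite sums, and it gives $c_0=0$ for almost every $s$. By \eqref{eq:cov}, $K(s)=0$ for almost every $s$, so $r=0$.

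Conversely, let $r=0$ and fix $s_0$. The unit vectors $e_0,\dots,e_{W-1}$ are combinations of finitely many rows of $P(s_0)$. Choose a finite interval $I\subset\Z$ that contains the supports of these rows for all $s$ near $s_0$. Add the forward rows of the columns $k\ge W$ in $I$ and the backward rows of the columns $k<0$ in $I$. The chosen rows span $\C^I$. For $s$ near $s_0$ they are still supported in $I$ and still span $\C^I$. Thus $be_0$ is a combination of them with bounded, continuous coefficients. Cover $[0,a)$ by finitely many disjoint intervals on which this holds, and use the coefficients as the values $\overline{\gamma(s+aj)}$. This gives \eqref{eq:dual}.

(i) Choose a basis $v_1,\dots,v_r$ of $\bigoplus_dF_d$, ordered by increasing $d$, in which $\bX$ and $\bY$ are upper triangular. Their diagonal entries $(X_i,Y_i)$ are the joint eigenvalues. For $s\in[0,a)$, represent $v_i(s)$ by $w_i(s)\in K(s)$, using a fixed element of $U_d$ between consecutive break points. The $w_i(s)$ form a basis of $K(s)$. Since \eqref{eq:eval} holds on closed intervals, the norm of the coordinate vector in this basis is comparable to the norm of the $0$-block, uniformly in $s$.

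Let $s\in\R$ and $c\in K(s)$. Choose integers $j_k$ with $t_k=s-\beta k+aj_k\in[0,a)$, so that $j_k=k/(ab)+O(1)$. Let $x(k)\in\C^r$ be the coordinate vector of $\sigma^kc\in K(t_k)$. Then $\norm{x(k)}\asymp\norm{c[k]}$. From
\[
\sigma v_i(t_k)=(\bX^{j_k-j_{k+1}}\bY v_i)(t_{k+1})
\]
we get $x(k+1)=T_kx(k)$, where $T_k$ is upper triangular with diagonal entries $X_i^{j_k-j_{k+1}}Y_i$. The $T_k$ are uniformly bounded, because by Lemma~\ref{lem:local} the map $c[0]\mapsto c[1]$ on $K(s)$ depends continuously on $s$. A product of $p$ consecutive $i$th diagonal entries has modulus comparable to $\varrho_i^p$, where
\[
\varrho_i=\abs{Y_i}\,\abs{X_i}^{-1/(ab)} .
\]

Suppose that all $\varrho_i\ne1$ and that $c\ne0$. The last coordinate of $x$ that is not identically zero solves a homogeneous scalar recursion. It grows exponentially in one direction, so $c$ is unbounded. By Lemma~\ref{lem:frame}, $\cG(g,a,b)$ is a frame.

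Suppose instead that $\varrho_i=1$ for some $i$. Set the coordinates after the $i$th equal to zero, and let the $i$th be a nonzero solution of its homogeneous recursion. This solution is bounded. Now solve for the coordinates $i-1,\dots,1$ in turn. Each satisfies a scalar recursion with a polynomially bounded inhomogeneous term. Such a recursion has a polynomially bounded solution, obtained by summing from $-\infty$, from $+\infty$ or from $0$ according as the rate $\varrho$ is less than, greater than or equal to $1$. By Lemma~\ref{lem:frame}, $\cG(g,a,b)$ is not a frame. Since $\varrho_i=1$ means $\abs{X_i}=\abs{Y_i}^{ab}$, this proves (i).

It remains to give the procedure. For an integer $R\ge W\beta/a$, let $B_R(s)\subset\C(z)^W$ be the space of $0$-blocks of the sequences annihilated by the rows of $P^+(s)$ with $-Ra\le s+aj<Ra$. We can split $[0,a)$ into finitely many explicit half-open intervals on which the finitely many relevant entries are fixed polynomials in $z+s$. Gaussian elimination on each interval therefore computes $B_R(s)$. It also tests whether, for all $s$, the forward step maps $B_R(s)$ into $B_R(s-\beta)$ and the backward step maps $B_R(s-\beta)$ into $B_R(s)$. Increase $R$ until the test succeeds.

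If it succeeds, each vector of $B_R(s)$ extends to a sequence $c$ with $c[k]\in B_R(s-\beta k)$ for all $k$. Given a row $j$, choose $k$ with $s+aj-\beta k\in[(W-1)\beta,W\beta)$. This row is supported in the $k$-block, and it is one of the rows defining $B_R(s-\beta k)$. So it annihilates $c$. Hence $B_R(s)$ is exactly the space of $0$-blocks of $V^+(s)$. On the other hand, the proof of Lemma~\ref{lem:local} and compactness show that these two spaces agree for all $s$ once $R$ is large. So the test does eventually succeed.

We then know $r$, a set of break points, and the spaces $U$ in \eqref{eq:U}. We compute the spaces $U_d$ for $d=0,1,\dots$ until the dimensions in \eqref{eq:eval} add up to $r$. Identifying a flat family with its value at $0$, we obtain $\bX$ and $\bY$ as finite products of the isomorphisms \eqref{eq:eval}, their inverses, and the forward step at $z=0$.
\end{proof}

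\begin{proof}[Proof of Corollary~\ref{cor:decide}]
If $ab>1$, the system is not a frame by the density theorem. If $ab=p/q\le1$ is rational and in lowest terms, it is a frame if and only if the $p\times q$ Zibulski--Zeevi matrix has rank $p$ at every point \cite{ZZ}. The entries of this matrix are piecewise polynomials, with algebraic coefficients, in one real variable and in the coordinates of a point on the unit circle. The rank condition is therefore decidable by Tarski's theorem \cite{Tarski}.

If $ab<1$ is irrational, we run the procedure of Theorem~\ref{thm:main}. The joint eigenvalues $(X,Y)$ are algebraic. By the Gelfond--Schneider theorem \cite{Baker}, $\abs Y^{ab}$ is transcendental unless $\abs Y=1$. So the system fails to be a frame exactly when $\abs X=\abs Y=1$ for some joint eigenvalue, and this can be checked.
\end{proof}

\begin{remark}
The same algorithm applies to every $a$-admissible spline with algebraic knots and coefficients. Continuity of $g$ is used in an essential way: it makes $V^+(s)$ and $V^-(s)$ specialize to the same space $K(s)$, so that the function $A$ in Lemma~\ref{lem:key} has no jumps. The argument therefore says nothing about the box, for which irrational densities were classified in \cite{DS}.
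\end{remark}

We close with what remains open. For $a\le1$, Theorem~\ref{thm:main} shows that Gr\"ochenig's conjecture at irrational densities would follow from an algebraic statement: in any partition of zero for $N_n$, the weight $\varphi$ has no knots. Section~\ref{sec:prop} proves this statement for $a<1$ away from the curves in Theorem~\ref{thm:B}. On those curves, our argument does not exclude that the contributions of several special rows cancel. For $a>1$, the B-splines are not $a$-admissible, and Theorem~\ref{thm:main} does not apply.

\begin{thebibliography}{99}
\small

\bibitem{Baker} A.~Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BK} Yu.~Belov and A.~Kulikov, Frames for compactly supported functions with irrational density, arXiv:2512.04594, 2025.

\bibitem{Bol} H.~B\"olcskei, A necessary and sufficient condition for dual Weyl--Heisenberg frames to be compactly supported, \emph{J. Fourier Anal. Appl.} 5 (1999), 409--419.

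\bibitem{Six} O.~Christensen, Six problems in frame theory, arXiv:1308.5065, 2013.

\bibitem{DS} X.-R.~Dai and Q.~Sun, The $abc$-problem for Gabor systems, \emph{Mem. Amer. Math. Soc.} 244 (2016), no.~1152.

\bibitem{DZ} X.-R.~Dai and M.~Zhu, Frame set for Gabor systems with Haar window, arXiv:2205.06479, 2022.

\bibitem{TP} J.~de Dios Pont, K.~Gr\"ochenig, L.~Liehr, I.~Shafkulovska and M.~A.~Taylor, Gabor frames of totally positive functions: a complete characterization, arXiv:2608.04992, 2026.

\bibitem{FP} M.~Faulhuber and P.~Petersen, The frame set of the first Hermite function, arXiv:2609.02610, 2026.

\bibitem{GrBook} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{GrWI} K.~Gr\"ochenig, Gabor frames without inequalities, \emph{Int. Math. Res. Not. IMRN} 2007, Art.~ID rnm111.

\bibitem{Mystery} K.~Gr\"ochenig, The mystery of Gabor frames, \emph{J. Fourier Anal. Appl.} 20 (2014), 865--895.

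\bibitem{GrPU} K.~Gr\"ochenig, Partitions of unity and new obstructions for Gabor frames, arXiv:1507.08432, 2015.

\bibitem{HL} M.~Hasannasab and J.~Lemvig, The zero set of the Zak transform of B-splines with applications to Gabor frames, arXiv:2609.13116, 2026.

\bibitem{LN} J.~Lemvig and K.~H.~Nielsen, Counterexamples to the B-spline conjecture for Gabor frames, \emph{J. Fourier Anal. Appl.} 22 (2016), 1440--1451.

\bibitem{RS} A.~Ron and Z.~Shen, Weyl--Heisenberg frames and Riesz bases in $L_2(\R^d)$, \emph{Duke Math. J.} 89 (1997), 237--282.

\bibitem{SF} A.~Stangl and C.~Frederick, The frameset of the second-order B-spline along $ab=1/q$, arXiv:2609.00481, 2026.

\bibitem{Tarski} A.~Tarski, \emph{A Decision Method for Elementary Algebra and Geometry}, 2nd ed., University of California Press, 1951.

\bibitem{ZZ} M.~Zibulski and Y.~Y.~Zeevi, Analysis of multiwindow Gabor-type schemes by frame methods, \emph{Appl. Comput. Harmon. Anal.} 4 (1997), 188--221.

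\end{thebibliography}

\end{document}
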